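\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\bar}{\overline}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Oh}{\mathcal O}
\newcommand{\CK}{\mathcal D}
\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title[Density of smooth shear-free data]{An elementary proof that smooth shear-free hyperboloidal data is dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only classical elliptic theory, of the theorem of Allen and Stavrov Allen that polyhomogeneous asymptotically hyperbolic vacuum data of constant mean curvature is a limit, in the physical H\"older norms, of shear-free data with a smooth conformal compactification.
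\end{abstract}

\maketitle

%------------
\section*{Introduction}

A spacelike slice that reaches null infinity carries asymptotically hyperbolic initial data, and Helmut Friedrich's conformal field equations \cite{Friedrich} evolve such data when it is regular enough at the conformal boundary.
Lars Andersson, Piotr Chru\'sciel, and Friedrich \cite{ACF}, and then Andersson and Chru\'sciel \cite{AC-Obstructions}, \cite{AC-Dissertationes}, found that this regularity is exceptional.
The constant-mean-curvature (CMC) solutions of the constraint equations produced by the conformal method generally have logarithms in their boundary expansions.
They also generally violate the shear-free condition, without which the development has no $C^2$ compactification.

Paul T.~Allen and Iva Stavrov Allen \cite{AS} proved that smoothly compactifiable shear-free data is nevertheless dense among polyhomogeneous CMC data, provided that distances are measured with the physical metric.
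Theirs is the only proof known to us.
(The density theorem of Mattias Dahl and Anna Sakovich \cite{DahlSakovich} concerns a different class, defined by the dominant energy condition.)
It draws on the theory of uniformly degenerate operators, as developed by John M.~Lee \cite{Lee} and in their work with James Isenberg and Lee \cite{AILS-ShearFree}, \cite{AILS-Weak}.
That theory supplies isomorphism theorems in weighted spaces and the polyhomogeneity of solutions to both conformal constraint equations.
A study of indicial operators then excludes logarithms, and a contraction argument gives convergence.

Here we prove the same theorem, with the same rate of convergence, without any of these tools.
The new step is to move the boundary slightly inward before cutting off the data, much as one translates a Sobolev function in order to approximate it by functions smooth up to the boundary.
This preserves the momentum constraint exactly, and it makes the rescaled extrinsic curvature bounded.
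The error due to a cutoff can then be corrected by an ordinary Dirichlet problem on the compact manifold, whose solution is automatically smooth.
Only the scalar Lichnerowicz equation remains degenerate.
We solve it between two constant barriers, and obtain smoothness from the maximum principle and one integration in the normal direction.

Several ingredients come from earlier work.
From \cite{AS} we keep the plan of applying the conformal method to a metric that has been made a product near the boundary, as well as the second-order Taylor coefficient of the conformal factor.
Solving the momentum constraint with respect to the compactified metric is an established way to construct data; see \cite{AC-Dissertationes}, \cite{BPB}.
Proposition \ref{Smoothness} is a special case of the regularity theory of \cite{ACF}, \cite{AC-Dissertationes}, surveyed in \cite{Andersson}.
Our direct proof of it follows the familiar pattern of tangential estimates followed by an ordinary differential equation, used there and, for example, by Qing Han and Xumin Jiang \cite{HanJiang}.
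Finally, Lemma \ref{Korn} uses a conformal metric of negative Ricci curvature.
The existence of such metrics is known (see \cite{GSW}), and the construction from a Morse function that we reproduce can be found in a note of Rirong Yuan \cite{Yuan}.

%------------
\section{Discussion of the theorem}

We first fix terminology, which agrees with that of \cite{AS}.

\subsection{Initial data and the shear-free condition}
Let $\bar M$ be a smooth compact $3$-manifold with boundary $\partial M$ and interior $M$.
We take $\bar M$ to be connected and $\partial M$ to be nonempty, since components may be treated separately and a closed component needs no modification.
Fix a smooth \Defn{defining function} $\rho$, so that $\rho>0$ on $M$, while $\rho=0$ and $d\rho\neq0$ on $\partial M$.

As in \cite{AS}, all data $(g,K)$ has constant mean curvature $\tr_gK=-3$.
Thus $K=\Sigma-g$ with $\Sigma$ trace-free, and the vacuum constraint equations read
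\begin{equation}
\label{Constraints}
R[g]-|\Sigma|_g^2+6=0,
\qquad
\Div_g\Sigma=0.
\end{equation}
Put $\bar g=\rho^2g$ and $\bar\Sigma=\rho\Sigma$.
A solution of \eqref{Constraints} is \Defn{asymptotically hyperbolic} if $\bar g$ extends to a $C^2$ metric on $\bar M$ with $|d\rho|_{\bar g}=1$ on $\partial M$, and $\bar\Sigma$ extends to a $C^1$ tensor field on $\bar M$.
It is \Defn{smoothly conformally compact} if both extensions are smooth, and \Defn{polyhomogeneous} if both have expansions in powers of $\rho$ and $\log\rho$, in the sense recalled in \S\ref{Notation}.
It is \Defn{shear-free}, or \Defn{hyperboloidal}, if
\begin{equation}
\label{ShearFree}
\Hess_{\bar g}\rho-\tfrac13(\Delta_{\bar g}\rho)\bar g=\bar\Sigma
\quad\text{ on }\partial M.
\end{equation}
Our Laplacian is $\Delta=\tr\Hess$.

\subsection{The conformal method on $\bar M$}
\label{ConformalMethod}
A symmetric covariant $2$-tensor is \Defn{transverse-traceless} (TT) for a metric $\gamma$ if its trace and divergence vanish.
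If $T$ is TT for $\gamma$ and $\theta$ is a positive function, then $\theta^{-2}T$ is TT for $\theta^4\gamma$.
Given such a pair $(\gamma,T)$, set
\begin{equation}
\label{LambdaA}
\lambda=\rho^{-2}\gamma,
\qquad
A=|\rho T|^2_\lambda=|\rho^3T|_\gamma^2.
\end{equation}
Since $R[\phi^4\lambda]=\phi^{-5}(R[\lambda]\phi-8\Delta_\lambda\phi)$, the fields
\begin{equation}
\label{Reconstruct}
g=\phi^4\lambda,
\qquad
\Sigma=\phi^{-2}\rho T
\end{equation}
solve \eqref{Constraints} exactly when $\phi>0$ solves the \Defn{Lichnerowicz equation}
\begin{equation}
\label{Lich}
8\Delta_\lambda\phi=R[\lambda]\phi-A\phi^{-7}+6\phi^5.
\end{equation}

To produce TT tensors one uses the operators on vector fields
\begin{equation*}
\CK_\gamma W=\tfrac12\mathcal L_W\gamma-\tfrac13(\Div_\gamma W)\gamma,
\qquad
L_\gamma W=\CK_\gamma^*\CK_\gamma W=-(\Div_\gamma\CK_\gamma W)^\sharp,
\end{equation*}
the second of which is strongly elliptic.
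If $S$ is symmetric and trace-free for $\gamma$, and $L_\gamma W=(\Div_\gamma S)^\sharp$, then $S+\CK_\gamma W$ is TT.
We call $(\gamma,S)$ the \Defn{free data}.

\subsection{The density theorem}

Let $C^{k,\alpha}(M)$ denote the unweighted H\"older spaces of the physical metric.

\begin{theorem}[Allen and Stavrov Allen \cite{AS}]
\label{Density}
Let $(g,K)$ be polyhomogeneous asymptotically hyperbolic CMC vacuum data on $M$.
For all sufficiently small $\epsilon>0$ there is CMC vacuum data $(g_\epsilon,K_\epsilon)$ on $M$ with the following properties.
\begin{enumerate}
\item It is asymptotically hyperbolic and shear-free.
\item The fields $\rho^2g_\epsilon$ and $\rho(K_\epsilon+g_\epsilon)$ extend smoothly to $\bar M$.
\item For every $k$ and $\alpha$ there is a constant $C$, independent of $\epsilon$, such that
\begin{equation*}
\|g_\epsilon-g\|_{C^{k,\alpha}(M)}+\|K_\epsilon-K\|_{C^{k,\alpha}(M)}\leq C\epsilon.
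\end{equation*}
\end{enumerate}
\end{theorem}

The proof runs as follows.
The tensor $T=\rho^{-1}\Sigma$ is TT for $\bar g$, but it may grow like $\rho^{-2}$, which puts it out of reach of $L^2$ estimates on $\bar M$.
In \S\ref{FreeData} we pull back $(\bar g,T)$ by a diffeomorphism of $\bar M$ onto $\{\rho\geq\epsilon\}$.
The resulting TT tensor is bounded by $C\epsilon^{-2}$, so cutting it off in a layer of width $\epsilon^6$ costs only $C\epsilon$ in $L^2$.
Inside that layer we replace the metric by a product.
In \S\ref{Construction} we apply the conformal method to this free data.
The two analytic facts required, a Korn inequality and boundary regularity for \eqref{Lich}, are proved in \S\ref{Analysis}.

%------------
\section{Preliminaries}

\subsection{Norms and polyhomogeneity}
\label{Notation}
Let $\bar h$ be a smooth metric on $\bar M$, with connection $\bar\nabla$.
The norm $|\cdot|$ and the spaces $L^2$, $H^1$, $H^1_0$ always refer to $\bar h$.
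For a smooth tensor field $u$ and a positive function $w$ on $M$, we write
\begin{equation*}
u=\Oh(w)
\quad\text{ if }\quad
\rho^j|\bar\nabla{}^ju|\leq C_jw
\ \text{ for every }j\geq0.
\end{equation*}
Thus \emph{the symbol $\Oh$ includes bounds on all derivatives}.
Its meaning does not depend on $\bar h$.
For fields depending on $\epsilon$, all constants are understood to be independent of $\epsilon$.
These bounds may be multiplied, and each derivative costs a factor $\rho^{-1}$.
A smooth function of $\Oh(1)$ quantities that stay in a compact subset of its domain is $\Oh(1)$, and it changes by $\Oh(\epsilon)$ when they do.

The physical H\"older norms are, up to equivalence, those of $h=\rho^{-2}\bar h$.
The connection of $h$ differs from $\bar\nabla$ by $\Oh(\rho^{-1})$, and the $C^{k+1}(M)$ norm dominates the $C^{k,\alpha}(M)$ norm.
Hence for covariant $2$-tensors
\begin{equation}
\label{Physical}
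\rho^2u=\Oh(\epsilon)
\quad\text{ implies }\quad
\|u\|_{C^{k,\alpha}(M)}\leq C_{k,\alpha}\,\epsilon
\ \text{ for all }k,\alpha.
\end{equation}

A smooth tensor field on $M$ is polyhomogeneous if, for every $N$, each of its components in boundary coordinates $(\rho,y)$ is a finite sum of terms $\rho^s(\log\rho)^pu_{sp}(y)$ plus a remainder $\Oh(\rho^N)$.
Here $s\in\mathbb C$, $p\in\mathbb N_0$, and $u_{sp}$ is smooth.
This hypothesis is used only in the next lemma.

\begin{lemma}
\label{DataBounds}
For data as in Theorem \ref{Density}, the boundary values of $\bar g$ are smooth, and $\bar g$, $\bar\nabla\bar g$, and $\bar\Sigma$ are $\Oh(1)$.
\end{lemma}

\begin{proof}
All three fields are polyhomogeneous and continuous on $\bar M$.
A trigonometric polynomial in $\log\rho$ converges as $\rho\to0$ only if it is constant.
Considering the dominant terms, we see that no term with $\operatorname{Re}s\leq0$ and $(s,p)\neq(0,0)$ can occur.
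So each component has the form $u_{00}(y)+\Oh(\rho^\nu)$ with $\nu>0$.
\end{proof}

\subsection{Classical elliptic theory}
We use three textbook results.

\begin{itemize}
\item[(E1)] \emph{Interior estimates} \cite[Chapter 6]{Morrey}.
Let $P$ be a second-order strongly elliptic linear system with smooth coefficients on the unit ball $B\subset\mathbb R^3$.
For smooth $u$ and $k\geq0$,
\begin{equation*}
\|u\|_{C^{k+1}(\frac12B)}\leq C\left(\|Pu\|_{C^k(B)}+\|u\|_{L^2(B)}\right),
\end{equation*}
where $C$ depends only on $k$, the ellipticity constant, and bounds for the coefficients and finitely many of their derivatives.

\item[(E2)] \emph{The Dirichlet problem} (the Lax--Milgram lemma, with boundary regularity for strongly elliptic systems \cite[Chapter 5]{Taylor}).
Let $\gamma$ be a smooth metric on $\bar M$ such that $\|W\|_{H^1}\leq C\|\CK_\gamma W\|_{L^2}$ on $H^1_0$.
If $Y$ is smooth on $\bar M$, then $L_\gamma W=Y$ has a solution that is smooth on $\bar M$ and vanishes on $\partial M$.

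\item[(E3)] \emph{Sub- and supersolutions} \cite{Sattinger}.
Let $\Omega$ be a compact Riemannian manifold with smooth boundary, and let $\mathcal N$ be smooth on $\Omega\times(0,\infty)$.
If constants $0<\phi_-\leq\phi_+$ satisfy $\mathcal N(\cdot,\phi_-)\leq0\leq\mathcal N(\cdot,\phi_+)$, then $\Delta\phi=\mathcal N(\cdot,\phi)$ has a smooth solution with $\phi_-\leq\phi\leq\phi_+$.
\end{itemize}

We apply (E1) after rescaling.
Using a finite atlas of $\bar M$, choose for each $x\in M$ a coordinate ball $B_x$ centered at $x$ whose radius is a small fixed multiple of $\rho(x)$.
Then $\rho$ is comparable to $\rho(x)$ on $B_x$.

\begin{lemma}
\label{Interior}
Let $P$ be $\rho^2L_\gamma$ or $\Delta_{\rho^{-2}\gamma}-c$, where the metric $\gamma$, its inverse, and the function $c$ are $\Oh(1)$.
Let $\eta>0$ and $s\in\mathbb R$.
If $Pu=\Oh(\eta\rho^s)$, and if the root mean square of $u$ on each $B_x$ is at most $C\eta\rho(x)^s$, then $u=\Oh(\eta\rho^s)$.
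The constants in the conclusion depend only on $s$ and those in the hypotheses.
\end{lemma}

\begin{proof}
In coordinates, $P$ is a combination of $\rho^2\partial_i\partial_j$, $\rho\partial_i$, and $1$ with $\Oh(1)$ coefficients.
When $B_x$ is dilated to the unit ball, $P$ therefore satisfies the hypotheses of (E1) uniformly in $x$.
Apply (E1) to the components of $u$.
\end{proof}

%------------
\section{Analysis up to the boundary}
\label{Analysis}

\subsection{A Korn inequality}

\begin{lemma}
\label{Korn}
Let $\bar g$ be a $C^2$ metric on $\bar M$ that is smooth on $M$.
There are constants $\eta,C>0$ such that
\begin{equation*}
\|\rho^{-1}W\|_{L^2}+\|W\|_{H^1}\leq C\|\CK_\gamma W\|_{L^2}
\end{equation*}
for all $W\in H^1_0$ and all smooth metrics $\gamma$ on $\bar M$ with $|\gamma-\bar g|+\rho|\bar\nabla(\gamma-\bar g)|\leq\eta$.
\end{lemma}

\begin{proof}
We may assume $W\in C_c^\infty(M)$.
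We have Hardy's inequality $\|\rho^{-1}W\|_{L^2}\leq C\|W\|_{H^1}$ and the pointwise bound
\begin{equation*}
|\CK_\gamma W-\CK_{\bar g}W|\leq C\eta\left(|\bar\nabla W|+\rho^{-1}|W|\right).
\end{equation*}
So it suffices to prove $\|W\|_{H^1}\leq C\|\CK_{\bar g}W\|_{L^2}$.

There is a smooth $f\geq0$ on $\bar M$ with no critical points: take a Morse function on the double of $\bar M$, and move its finitely many critical points into the other half by a diffeomorphism.
Let $\psi=e^{mf}\geq1$ and $\hat g=e^{2\psi}\bar g$.
Because $d\psi\otimes d\psi\leq|d\psi|^2_{\bar g}\,\bar g$, the conformal transformation law gives
\begin{equation*}
\Ric[\hat g]
\leq\Ric[\bar g]-\Hess_{\bar g}\psi-(\Delta_{\bar g}\psi)\bar g
\leq\left(C+Cm-m^2|df|^2_{\bar g}\right)\psi\,\bar g.
\end{equation*}
Fix $m$ so large that this is negative definite on $\bar M$.
Integration by parts, with everything computed using $\hat g$, yields Bochner's identity
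\begin{equation*}
\int_M|\CK_{\hat g}W|^2=\int_M\left(\tfrac12|\nabla W|^2+\tfrac16(\Div W)^2-\tfrac12\Ric(W,W)\right).
\end{equation*}
The right side controls $\|W\|_{H^1}^2$, and $\CK_{\hat g}W=e^{2\psi}\CK_{\bar g}W$.
\end{proof}

\subsection{Regularity on a product collar}
Let $b$ be a smooth metric on $\partial M$, and let $U=(0,a]\times\partial M$ have coordinates $(\rho,y)$ and closure $\bar U=[0,a]\times\partial M$.
The metric $h=\rho^{-2}(d\rho^2+b)$ on $U$ satisfies
\begin{equation}
\label{Product}
\Delta_h=\rho^2\partial_\rho^2-\rho\partial_\rho+\rho^2\Delta_b,
\qquad
R[h]=-6+\rho^2R[b].
\end{equation}

\begin{lemma}
\label{Decay}
Suppose $c=\Oh(1)$ and $c\geq1$.
If $w$ is smooth and bounded on $U$, and $(\Delta_h-c)w=\Oh(\rho^2)$, then $w=\Oh(\rho^2)$.
\end{lemma}

\begin{proof}
We have $\Delta_h\rho^2=0$ and $\Delta_h\rho^{-1/3}=\frac79\rho^{-1/3}$.
Hence there is a constant $C$ such that, for all $\eta>0$, the functions $w_\pm=C\rho^2+\eta\rho^{-1/3}\pm w$ satisfy $(\Delta_h-c)w_\pm\leq0$ and are positive at $\rho=a$.
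They tend to $+\infty$ as $\rho\to0$, and they cannot have a negative interior minimum, so $w_\pm\geq0$.
Letting $\eta\to0$ gives $|w|\leq C\rho^2$.
Lemma \ref{Interior}, whose proof is local, supplies the bounds on derivatives near $\rho=0$.
\end{proof}

\begin{proposition}
\label{Smoothness}
Suppose $\phi=\Oh(1)$ satisfies $\phi\geq\frac34$ and solves \eqref{Lich} on $U$, with $\lambda=h$ and $A\in\rho^4C^\infty(\bar U)$.
Then $\phi\in1+\rho^2C^\infty(\bar U)$.
\end{proposition}

\begin{proof}
Write $\phi=1+\rho^2z$.
It suffices to show that all partial derivatives of $z$ are bounded.
By \eqref{Product}, the equation is
\begin{equation*}
(\Delta_h-c)(\rho^2z)=\tfrac18\left(\rho^2R[b]\phi-A\phi^{-7}\right),
\qquad
c=\tfrac34(\phi+\phi^2+\phi^3+\phi^4)\geq1.
\end{equation*}
Lemma \ref{Decay} therefore gives $z=\Oh(1)$.
Since $c-3$ is a polynomial in $\rho^2z$ with no constant term, we may rewrite the equation as
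\begin{equation}
\label{zEquation}
(\Delta_h-3)(\rho^2z)=\tfrac18\rho^2R[b]+\rho^4G(\cdot,z).
\end{equation}
Here $G$ is smooth on the set $\{1+\rho^2z>0\}\subset\bar U\times\mathbb R$, and the graph of $z$ lies in a compact subset of this set.

\emph{Tangential derivatives.}
We claim that $Zz=\Oh(1)$ for every linear differential operator $Z$ on $\partial M$ with smooth coefficients.
This holds for order zero.
Assume it for order at most $m$, and let $Z$ have order $m+1$.
Then $Zz=\Oh(\rho^{-1})$, and $Z(G(\cdot,z))=\Oh(\rho^{-1})$ by the chain rule.
The commutator $[\Delta_b,Z]$ has order at most $m+2$, so $[\Delta_b,Z]z=\Oh(\rho^{-2})$.
Applying $Z$ to \eqref{zEquation}, we find
\begin{equation*}
(\Delta_h-3)(\rho^2Zz)
=\tfrac18\rho^2ZR[b]+\rho^4Z(G(\cdot,z))+\rho^4[\Delta_b,Z]z
=\Oh(\rho^2).
\end{equation*}
As $\rho^2Zz$ is bounded, Lemma \ref{Decay} proves the claim.

\emph{Normal derivatives.}
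Write $z=-\frac1{24}R[b]+\rho v$ and $Q=G(\cdot,z)-\Delta_bz$.
By \eqref{Product}, equation \eqref{zEquation} becomes $\partial_\rho(\rho^5\partial_\rho v)=\rho^4Q$.
Since $v=\Oh(\rho^{-1})$, we have $\rho^5\partial_\rho v\to0$ as $\rho\to0$, and therefore
\begin{equation}
\label{Integral}
\partial_\rho v(\rho,y)=\int_0^1t^4Q(t\rho,y)\,dt.
\end{equation}
Let $\mathcal A^k$ be the set of smooth functions $u$ on $U$ such that $\partial_\rho^jZu$ is bounded for all $j\leq k$ and all $Z$ as above.
We have shown that $z\in\mathcal A^0$.
If $z\in\mathcal A^k$, then $Q\in\mathcal A^k$, and differentiating \eqref{Integral} gives $\partial_\rho v\in\mathcal A^k$.
Integrating from $\rho=a$, we obtain $v\in\mathcal A^{k+1}$, and so $z\in\mathcal A^{k+1}$.
Thus $z\in\mathcal A^k$ for every $k$.
\end{proof}

%------------
\section{The shifted free data}
\label{FreeData}

From now on $(g,K)$ is as in Theorem \ref{Density}, and $T=\rho^{-1}\Sigma=\rho^{-2}\bar\Sigma$.
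By \S\ref{ConformalMethod} and Lemma \ref{DataBounds}, the tensor $T$ is TT for $\bar g$ and $T=\Oh(\rho^{-2})$.

\subsection{Definition of the free data}
Along $\partial M$ the vector field $X=\grad_{\bar g}\rho$ is smooth and satisfies $X\rho=1$.
By extending, normalizing, and cutting off, we obtain a smooth vector field $X$ on $\bar M$ with $X\rho\geq0$ everywhere and $X\rho=1$ on $\{\rho\leq a\}$, for some $a>0$.
Its forward flow consists of smooth embeddings $F_t\colon\bar M\to\bar M$, and
\begin{equation}
\label{Inward}
\rho\circ F_t\geq\max(\rho,t)
\quad\text{ for }0\leq t\leq a.
\end{equation}
The flow identifies $\{\rho\leq a\}$ with $[0,a]\times\partial M$.
Let $b$ be the metric that $\bar g$ induces on $\partial M$, and choose $\bar h$ to equal $d\rho^2+b$ on this collar.
Because $X=\partial_\rho$ is the unit normal of $\partial M$ for $\bar g$, we have $\bar g=\bar h$ along $\partial M$.
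Lemma \ref{DataBounds} then gives
\begin{equation}
\label{NearProduct}
\bar g-\bar h=\Oh(\rho).
\end{equation}

Fix a smooth $\chi\colon\mathbb R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$.
The functions $\chi_\delta=\chi(\rho/\delta)$ are $\Oh(1)$, uniformly in $\delta\in(0,1)$.
For small $\epsilon>0$ we set
\begin{equation*}
\delta=\epsilon^6,
\qquad
\gamma_\epsilon=\chi_\delta F_\epsilon^*\bar g+(1-\chi_\delta)\bar h,
\qquad
S_\epsilon=\chi_{2\delta}F_\epsilon^*T.
\end{equation*}
Both fields are smooth on $\bar M$, and $\gamma_\epsilon=d\rho^2+b$ where $\rho\leq\delta$.
On the support of $S_\epsilon$ we have $\gamma_\epsilon=F_\epsilon^*\bar g$, so $S_\epsilon$ is trace-free for $\gamma_\epsilon$.

\subsection{Estimates for the free data}

\begin{lemma}
\label{FreeEstimates}
With $J_\epsilon=\Div_{\gamma_\epsilon}S_\epsilon$, we have
\begin{gather}
\label{Close}
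\gamma_\epsilon-\bar g=\Oh(\epsilon),
\qquad
\rho^3(S_\epsilon-T)=\Oh(\epsilon),
\\
\label{Error}
J_\epsilon=\Oh(\epsilon\rho^{-3/2}),
\qquad
\|\rho J_\epsilon\|_{L^2}\leq C\epsilon.
\end{gather}
\end{lemma}

\begin{proof}
Suppose $u=\Oh(\rho^{-m})$ is a covariant tensor field, with $m\geq0$.
The derivatives of $F_t$ are bounded uniformly for $0\leq t\leq a$, so $|\bar\nabla{}^jF_t^*u|\leq C_j(\rho\circ F_t)^{-m-j}$.
By \eqref{Inward}, uniformly in $t$,
\begin{equation}
\label{Pullback}
F_t^*u=\Oh\left(\max(\rho,t)^{-m}\right).
\end{equation}
Applying this to $\mathcal L_X\bar g=\Oh(1)$ and $\mathcal L_XT=\Oh(\rho^{-3})$ gives
\begin{equation*}
F_\epsilon^*\bar g-\bar g=\int_0^\epsilon F_t^*\mathcal L_X\bar g\,dt=\Oh(\epsilon),
\qquad
F_\epsilon^*T-T=\int_0^\epsilon F_t^*\mathcal L_XT\,dt=\Oh(\epsilon\rho^{-3}).
\end{equation*}
The remaining contributions to \eqref{Close} are $(1-\chi_\delta)(\bar h-\bar g)$ and $(\chi_{2\delta}-1)\rho^3T$.
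These are $\Oh(\rho)$, by \eqref{NearProduct} and the bound on $T$, and they are supported in $\{\rho\leq4\delta\}$.
Hence they are $\Oh(\delta)$, and \eqref{Close} follows.

Since $F_\epsilon^*T$ is TT for $F_\epsilon^*\bar g$, and is $\Oh(\epsilon^{-2})$ by \eqref{Pullback}, we have
\begin{equation*}
J_\epsilon=(F_\epsilon^*T)(\grad_{\gamma_\epsilon}\chi_{2\delta},\cdot)=\Oh(\epsilon^{-2}\rho^{-1}).
\end{equation*}
This field is supported in $\{2\delta\leq\rho\leq4\delta\}$, where $\epsilon^{-2}=\epsilon\delta^{-1/2}\leq2\epsilon\rho^{-1/2}$.
Thus $J_\epsilon=\Oh(\epsilon\rho^{-3/2})$, and $\|\rho J_\epsilon\|_{L^2}^2\leq C\epsilon^{-4}\delta=C\epsilon^2$.
\end{proof}

%------------
\section{Construction of the approximating data}
\label{Construction}

\subsection{The momentum constraint}

\begin{proposition}
\label{Momentum}
For small $\epsilon$ there is a tensor $T_\epsilon$, smooth on $\bar M$ and TT for $\gamma_\epsilon$, such that $\rho^3(T_\epsilon-T)=\Oh(\epsilon)$.
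\end{proposition}

\begin{proof}
By \eqref{Close}, Lemma \ref{Korn} applies to $\gamma_\epsilon$ with a constant independent of $\epsilon$.
So (E2) provides a vector field $W$, smooth on $\bar M$ and zero on $\partial M$, with $L_{\gamma_\epsilon}W=J_\epsilon^\sharp$.
The tensor $T_\epsilon=S_\epsilon+\CK_{\gamma_\epsilon}W$ is then smooth on $\bar M$ and TT.

Pair the equation with $W$ and integrate by parts.
By \eqref{Error} and Lemma \ref{Korn},
\begin{equation*}
\|\CK_{\gamma_\epsilon}W\|_{L^2}^2
\leq C\|\rho J_\epsilon\|_{L^2}\|\rho^{-1}W\|_{L^2}
\leq C\epsilon\|\CK_{\gamma_\epsilon}W\|_{L^2},
\end{equation*}
and hence $\|W\|_{L^2}\leq C\epsilon$.
In particular, the root mean square of $W$ on $B_x$ is at most $C\epsilon\rho(x)^{-3/2}$.
Also $\rho^2L_{\gamma_\epsilon}W=\Oh(\epsilon\rho^{-3/2})$ by \eqref{Error}, so Lemma \ref{Interior} gives $W=\Oh(\epsilon\rho^{-3/2})$.
Thus $\rho^3\CK_{\gamma_\epsilon}W=\Oh(\epsilon\rho^{1/2})$, and \eqref{Close} completes the proof.
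\end{proof}

\subsection{The Lichnerowicz equation}
Define $\lambda_\epsilon$ and $A_\epsilon$ from $(\gamma_\epsilon,T_\epsilon)$ by \eqref{LambdaA}.

\begin{proposition}
\label{Hamiltonian}
For small $\epsilon$, equation \eqref{Lich} for $(\lambda_\epsilon,A_\epsilon)$ has a smooth solution $\phi_\epsilon$ on $M$ with $\phi_\epsilon-1=\Oh(\epsilon)$.
\end{proposition}

\begin{proof}
The quantity
\begin{equation*}
E=R[\lambda_\epsilon]-A_\epsilon+6
=\rho^2R[\gamma_\epsilon]+4\rho\Delta_{\gamma_\epsilon}\rho-6|d\rho|^2_{\gamma_\epsilon}-|\rho^3T_\epsilon|^2_{\gamma_\epsilon}+6
\end{equation*}
is a smooth function of the point in $\bar M$ and of $\gamma_\epsilon$, $\rho\bar\nabla\gamma_\epsilon$, $\rho^2\bar\nabla{}^2\gamma_\epsilon$, and $\rho^3T_\epsilon$.
By \eqref{Constraints}, it vanishes when $(\gamma_\epsilon,T_\epsilon)$ is replaced by $(\bar g,T)$.
So \eqref{Close} and Proposition \ref{Momentum} give $E=\Oh(\epsilon)$, and likewise $A_\epsilon=\Oh(1)$.
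Equation \eqref{Lich} reads
\begin{equation}
\label{LichE}
8\Delta_{\lambda_\epsilon}\phi=E\phi+A_\epsilon(\phi-\phi^{-7})+6(\phi^5-\phi).
\end{equation}
Let $\phi_\pm=(1\pm\frac16\sup|E|)^{1/4}$.
Since $A_\epsilon\geq0$, the right side of \eqref{LichE} is nonpositive at $\phi_-$ and nonnegative at $\phi_+$.
For large $n$, (E3) gives a solution on $\{\rho\geq1/n\}$ with values in $[\phi_-,\phi_+]$.

A bound on $k$ derivatives of $\phi$ bounds $k$ derivatives of the right side of \eqref{LichE}.
Applying (E1) on the dilated balls $B_x$ for $k=0,1,2,\dots$ in turn, we find that a subsequence of these solutions converges to a smooth solution $\phi_\epsilon$ on $M$, and that $\phi_\epsilon=\Oh(1)$.
Now \eqref{LichE} can be written
\begin{equation*}
(\Delta_{\lambda_\epsilon}-c)(\phi_\epsilon-1)=\tfrac18E\phi_\epsilon=\Oh(\epsilon),
\qquad
c=\tfrac18A_\epsilon\sum_{j=0}^7\phi_\epsilon^{-j}+\tfrac34\sum_{j=1}^4\phi_\epsilon^j=\Oh(1).
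\end{equation*}
The barriers give $|\phi_\epsilon-1|\leq C\epsilon$, so $\phi_\epsilon-1=\Oh(\epsilon)$ by Lemma \ref{Interior}.
\end{proof}

\subsection{Proof of Theorem \ref{Density}}
Following \eqref{Reconstruct}, set
\begin{equation*}
g_\epsilon=\phi_\epsilon^4\lambda_\epsilon,
\qquad
\Sigma_\epsilon=\phi_\epsilon^{-2}\rho T_\epsilon,
\qquad
K_\epsilon=\Sigma_\epsilon-g_\epsilon.
\end{equation*}
By Propositions \ref{Momentum} and \ref{Hamiltonian}, this is CMC vacuum data.

Fix a small $\epsilon$.
On $\{\rho\leq\delta\}$ we have $\lambda_\epsilon=\rho^{-2}(d\rho^2+b)$ and $\phi_\epsilon\geq\frac34$, and $A_\epsilon$ is $\rho^6$ times a smooth function.
Proposition \ref{Smoothness} shows that $\phi_\epsilon\in1+\rho^2C^\infty(\bar M)$.
Hence
\begin{equation*}
\bar g_\epsilon=\phi_\epsilon^4\gamma_\epsilon
\quad\text{ and }\quad
\bar\Sigma_\epsilon=\rho^2\phi_\epsilon^{-2}T_\epsilon
\end{equation*}
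are smooth on $\bar M$, which is (2).

Along $\partial M$ the metric $\bar g_\epsilon$ and its first derivatives agree with those of $d\rho^2+b$.
So $|d\rho|_{\bar g_\epsilon}=1$ and $\Hess_{\bar g_\epsilon}\rho=0$ there.
Since $\bar\Sigma_\epsilon$ also vanishes on $\partial M$, both sides of \eqref{ShearFree} are zero, which gives (1).

Finally, \eqref{Close} and Propositions \ref{Momentum} and \ref{Hamiltonian} show that
\begin{equation*}
\rho^2(g_\epsilon-g)=\phi_\epsilon^4\gamma_\epsilon-\bar g=\Oh(\epsilon),
\qquad
\rho^2(\Sigma_\epsilon-\Sigma)=\phi_\epsilon^{-2}\rho^3T_\epsilon-\rho^3T=\Oh(\epsilon).
\end{equation*}
In view of \eqref{Physical}, this proves (3).
\qed

%------------
\end{document}
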